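\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Exact cumulants of the numbers of loops in the O(1) dense loop model and cluster fluctuations in critical percolation on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all joint cumulants of the numbers of contractible and non-contractible loops in the O(1) dense loop model on an infinite cylinder of any circumference $L$. A cumulant of order $n$ is given by at most $n-1$ iterated residues of explicit functions. Along each parity of $L$ it obeys a linear recurrence with polynomial coefficients. The case $n=1$ recovers the known densities, and $n=2$ gives the exact variance of the number of critical percolation clusters. We prove the large $L$ asymptotics of every cumulant, which confirms the Kleban--Ziff predictions on this cylinder in all orders. We also show that for even $L$ no cumulant of order $n\ge2$ is an algebraic function of $L$ and the gamma-function ratio that expresses the densities.
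\end{abstract}

\section{Introduction}

In the O(1) dense loop model, the four bonds at each site of the square lattice are joined by two non-crossing arcs. The two possible vertices are chosen independently with probability $1/2$. We take a cylinder with $L\ge2$ columns and $H$ rows, and close both ends by fixed systems of non-crossing arcs. Let $n_c$ and $n_{nc}$ count the contractible and non-contractible loops. For odd $L$ one path runs from end to end, so $n_{nc}=0$. For even $L$ the loops are the cluster boundaries of critical bond percolation on the square lattice turned by $45$ degrees.

We study the joint cumulants per site,
\begin{equation}\label{def}
\kappa_{jk}(L)=\lim_{H\to\infty}\frac1{LH}(w\partial_w)^j(v\partial_v)^k\ln\mathbb E\,w^{n_c}v^{n_{nc}}\Big|_{w=v=1},\qquad j+k\ge1 .
\end{equation}
Povolotsky \cite{P1} calculated the two densities for even $L$. By the multiplication formulas for the gamma function, his result reads
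\begin{equation}\label{dens}
\kappa_{10}(2N)=\frac34\Big(\rho_N+\frac3{\rho_N}\Big)-\frac52,\qquad
\kappa_{01}(2N)=\frac1{4N}\Big(\rho_N-\frac3{\rho_N}\Big),\qquad
\rho_N=\frac{(\frac{N+1}2)_N}{(\frac N2)_N},
\end{equation}
where $(x)_N=x(x+1)\cdots(x+N-1)$. Densities were later obtained for tilted lattices \cite{P2} and for odd $L$ \cite{PT}.

Results on fluctuations have been asymptotic. The bulk values go back to Temperley and Lieb \cite{TL}. Kleban and Ziff \cite{KZ} predicted the universal finite size corrections to the cumulants from conformal field theory; see \cite{ABPRR} for non-contractible loops. Exact higher cumulants are posed as an open problem in \cite{P1}.

We solve this problem in all orders. The argument of \cite{P1} eliminates the unknown first variations of Baxter's polynomials, but these variations are needed at the next order. We work instead with an inversion relation for the eigenvalue alone. Our main step is an explicit inverse of its linearization, built from the polynomial of Fridkin, Stroganov and Zagier (FSZ) \cite{FSZ}. The general idea of extracting cumulants order by order from a polynomial functional equation was used for the exclusion process by Prolhac and Mallick \cite{PM}. For the asymptotics we use the nonlinear integral equation and the dilogarithm calculation of \cite{KBP}; see also \cite{DdV}. We justify them by proving a contraction estimate that is uniform in $L$.

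\section{Results}

Throughout, $N=\lfloor L/2\rfloor$, $w=2\cos\gamma$ and $v=2\cos\varphi$. The angles are close to the stochastic point $\gamma=\varphi=\pi/3$. For odd $L$ we consider only $\kappa_{j0}$, and $v$ is then an abbreviation for $\sqrt{2-w}$, so that $\varphi=(\pi-\gamma)/2$. We write $[F]_m$ for the homogeneous part of degree $m$ of the Taylor series of $F$ in $(w-1,v-1)$ if $L$ is even, and in $w-1$ if $L$ is odd.

\subsection{Cumulants of arbitrary order}

We normalize the FSZ polynomial as
\begin{equation}\label{g}
g(y)=\sum_{j=0}^N\frac{y^{3j}}{j!\,(N-j)!\,(\frac23)_j(\frac13)_{N-j}}
-\sum_{j=0}^{N-1}\frac{y^{3j+1}}{j!\,(N-1-j)!\,(\frac13)_{j+1}(\frac23)_{N-j}} .
\end{equation}
Put $\psi(u)=e^{-i(3N-1/2)u}g(e^{2iu})$, $\psi_\pm=\psi(u\pm\frac\pi6)$, $\bar\psi_\pm=\psi(-u\mp\frac\pi6)$ and $W=\psi_+\bar\psi_-+\bar\psi_+\psi_-$. Define four functions of $u$ by
\begin{gather}
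a=-i\sqrt3\,\frac{\psi_+\bar\psi_--\bar\psi_+\psi_-}{W},\qquad
c+ib=2\sqrt3\,\frac{\psi_+\psi_-}{W},\qquad
c-ib=2\sqrt3\,\frac{\bar\psi_+\bar\psi_-}{W},\label{abc}\\
d=\frac{3L}2\,\frac{c-2\cos u}{\cos3u}.\nonumber
\end{gather}
For $F$ analytic at $u=0$ let
\begin{equation}\label{K}
\begin{aligned}
(\mathcal GF)(x)&=\tfrac12\Res_{u=0}K(x,u+\tfrac\pi2)F(u),\\
K(x,u)&=\frac{b(x)b(u)+c(x)c(u)-a(x)a(u)\cos3(u-x)}{\sin3(u-x)} .
\end{aligned}
\end{equation}
Finally, let
\[
E(u)=\Big(\frac{2\cos2u+2-w^2}{2\cos2u+w}\Big)^L .
\]

\begin{theorem}\label{T1}
Set $\tau_0=1$, $\tau_1=[v]_1a+(w-1)d$ and $t_m=\tau_0+\dots+\tau_m$, where
\begin{equation}\label{rec}
\tau_m=[v]_m\,a+\mathcal G\Big[E(u)-t_{m-1}(u+\tfrac\gamma2)\,t_{m-1}(u-\tfrac\gamma2)\Big]_m,\qquad m\ge2 .
\end{equation}
Then for every $L\ge2$ and $n=j+k\ge1$,
\begin{equation}\label{main}
\kappa_{jk}(L)=(w\partial_w)^j(v\partial_v)^k\Big(\frac1L\ln t_n(0)-\frac12\ln(2-w)\Big)\Big|_{w=v=1}.
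\end{equation}
This number is rational. Written out, it is a sum of terms with at most $n-1$ residues each, and the number of terms is bounded in terms of $n$ only. Each of the sequences $\kappa_{jk}(2N)$ and $\kappa_{j0}(2N+1)$ satisfies a nontrivial linear recurrence with coefficients polynomial in $N$.
\end{theorem}

\subsection{Variances and covariance}

The values of $a,c,d$ at $u=0$ are
\begin{equation}\label{zero}
a_0=\tfrac12(\rho_N-3/\rho_N),\qquad c_0=\tfrac12(\rho_N+3/\rho_N),\qquad d_0=\tfrac32L(c_0-2).
\end{equation}
Put $A(u)=a(u+\frac\pi6)$, $D(u)=d(u+\frac\pi6)$, $h(u)=(2\cos2u+1)^{-1}$ and
\[
\langle F\rangle=2(\mathcal GF)(0)=\Res_{u=0}\frac{a_0\,a(u+\frac\pi2)\sin3u-c_0\,c(u+\frac\pi2)}{\cos3u}\,F(u).
\]

\begin{corollary}\label{C1}
For even $L$,
\begin{align*}
L\kappa_{20}&=L+d_0-d_0^2+\big\langle D^2+D'/\sqrt3-L(h+\tfrac32h^2)\big\rangle,\\
L\kappa_{11}&=-a_0d_0+\big\langle AD+A'/(2\sqrt3)\big\rangle,\\
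L\kappa_{02}&=a_0-a_0^2+\langle A^2\rangle .
\end{align*}
The variance of the number of percolation clusters, per site of the percolation lattice, tends to $\frac18+\frac12(\kappa_{20}+2\kappa_{11}+\kappa_{02})$ as $H\to\infty$. For odd $L$ the formula for $L\kappa_{20}$ holds with $d$ replaced by $d-a/2$ and with $-a_0/4$ added on the right.
\end{corollary}

The first values are $\kappa_{20}(3)=\frac1{16}$, $\kappa_{20}(5)=\frac{11539}{160000}$ and
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
L&\kappa_{20}&\kappa_{11}&\kappa_{02}\\\hline
2&\frac3{32}&-\frac1{32}&\frac3{32}\\
4&\frac{2699}{32000}&-\frac{583}{64000}&\frac{3411}{128000}\\
6&\frac{114666039}{1404928000}&-\frac{5935679}{1404928000}&\frac{17165319}{1404928000}
\end{array}
\]

\subsection{Large circumference}

Let $f_L=\ln2+\lim_{H\to\infty}(LH)^{-1}\ln\mathbb E\,w^{n_c}v^{n_{nc}}$ be the free energy, and put
\[
f_\infty=\int_0^\infty\frac{\sinh((\pi-\gamma)\lambda)\tanh(\gamma\lambda)}{\lambda\sinh(\pi\lambda)}\,d\lambda,\qquad
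C=\frac\pi6-\frac{\varphi^2}{\pi-\gamma}.
\]

\begin{theorem}\label{T2}
Each $f_L$ continues analytically to a complex neighbourhood of the stochastic point whose size does not depend on $L$. As $L\to\infty$ with fixed parity,
\begin{equation}\label{asy}
\kappa_{jk}(L)=(w\partial_w)^j(v\partial_v)^k\Big(f_\infty+\frac C{L^2}\Big)\Big|_{w=v=1}+O\Big(\frac{\ln^{j+1}L}{L^4}\Big).
\end{equation}
For even $L$ the second cumulants satisfy
\begin{align}
\kappa_{20}&=2\sqrt3+\frac9\pi-\frac{25}4+\Big(\frac1{3\sqrt3}-\frac1{4\pi}\Big)L^{-2}+O(L^{-4}\ln^3L),\nonumber\\
\kappa_{11}&=-\frac1{2\pi}L^{-2}+O(L^{-4}\ln^2L),\nonumber\\
\kappa_{02}&=\Big(\frac4{3\sqrt3}-\frac1\pi\Big)L^{-2}+\frac1{3\pi}L^{-4}\ln L+O(L^{-4}).\label{log}
\end{align}
\end{theorem}

Thus a logarithm, absent from the densities, appears in the variance. The form of \eqref{dens} is also special to the first order.

\begin{corollary}\label{C2}
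If $j+k\ge2$, no nonzero polynomial vanishes at $(N,\rho_N,\kappa_{jk}(2N))$ for infinitely many $N$.
\end{corollary}

\subsection{Comparison to earlier results}

For $n=1$ and even $L$, formula \eqref{main} gives $\kappa_{10}=(3c(0)-5)/2$ and $\kappa_{01}=a(0)/L$. We obtain the evaluation \eqref{zero} by comparing these with \eqref{dens}. Theorems \ref{T1} and \ref{T2} do not depend on it. For odd $L$ we get $\kappa_{10}=(3c_0-5)/2-a_0/(2L)=\frac1{12},\frac{37}{400},\frac{597}{6272},\dots$, as in \cite{PT}.

Let $L$ be even and give percolation free boundary conditions at the ends. With $N_C$ clusters, $N_B$ open bonds and $N_S$ sites, Euler's relation is
\begin{equation}\label{euler}
n_c+n_{nc}=2N_C+N_B-N_S .
\end{equation}
By \eqref{asy}, the leading finite size correction to the $n$th cumulant of $N_C+N_B/2$ is therefore $\tilde b_nH/L$, where
\[
\tilde b_n=2^{-n}(w\partial_w)^n\Big(\frac\pi6-\frac{\gamma^2}{\pi-\gamma}\Big)\Big|_{w=1}.
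\]
These are the constants predicted in \cite{KZ}, for example $\tilde b_2=\frac{5\sqrt3}{36}-\frac9{16\pi}$. Corollary \ref{C1} shows that on our cylinder $\tilde b_2$ is also the excess variance of $N_C$ itself, which \cite{KZ} left undetermined. See \cite{MJZ} for later work on cluster number fluctuations.

For real parameters the amplitude $C$ is familiar from the Bethe ansatz \cite{ABB,HQB,KBP}. Theorem \ref{T2} adds error bounds for complex parameters, which allow the expansion to be differentiated.

\section{From loops to a functional relation}

The transfer matrix acts on link patterns. These are non-crossing pairings of $L$ points on the boundary of a punctured disc. For odd $L$ one point is joined to the puncture, and its winding is ignored. Let $\mathbf T(r_1,r_2)$ add one row, with vertex weights $r_1,r_2$ and loop weights $w,v$.

At $w=v=1$ the matrix $2^{-L}\mathbf T(1,1)$ is stochastic. A row of alternating vertices sends all patterns to the same one. Hence $2^L$ is a simple eigenvalue, strictly dominant in modulus. It extends to an analytic dominant eigenvalue $\Lambda$ for nearby $w,v$. The limit defining $f_L$ is uniform there, so $f_L=L^{-1}\ln\Lambda$ and the cumulants \eqref{def} are its derivatives.

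By the Yang--Baxter equation the matrices $\mathbf T(r_1,r_2)$ with the same $w,v$ commute \cite{B,MPR}. They therefore share the dominant eigenvector. Let $t(u)$ be its eigenvalue for
\[
r_{1,2}=\frac{\sin(\gamma/2\pm u)}{\cos u}=\sin\frac\gamma2\pm\cos\frac\gamma2\,\tan u .
\]
This is a polynomial in $\tan u$ with coefficients analytic in the parameters. At the stochastic point $t\equiv1$, and in general
\begin{equation}\label{ft}
f_L=L^{-1}\ln t(0)-\tfrac12\ln(2-w)+\ln2 .
\end{equation}

\begin{lemma}\label{L1}
The function $t$ is an even polynomial in $\tan u$ of degree at most $2N$, and
\begin{equation}\label{inv}
t(\pm i\infty)=v,\qquad t(u+\tfrac\gamma2)\,t(u-\tfrac\gamma2)=E(u)+O(u^L).
\end{equation}
\end{lemma}

These are the standard braid limit and inversion relation \cite{S,B,MPR}. We verify them in our normalization.

\begin{proof}
Mirror reflection exchanges the two vertices and preserves the dominant eigenline. So $t$ is even, and its degree is at most $2N$.

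At $\tan u=\pm i$ we have $r_1r_2=1$ and $-r_1^2-r_2^2=w$. Each site is then a crossing in Kauffman's calculus \cite{Ka}, and a row is a closed curve passing over all strands, or under all of them. The second Reidemeister move frees it from the arcs of the pattern. What remains is a non-contractible loop of weight $v$ for even $L$. For odd $L$ it is a single crossing of weight $r_1+r_2=\sqrt{2-w}$.

Now give column $l$ the weights $(1,z_l)$ in one row and $(z_l',1)$ in the next, where $z_l+z_l'+wz_lz_l'=0$. If $z_1=0$, the rows are
\[
\Omega(1+z_Le_{L-1})\cdots(1+z_2e_1)\quad\text{and}\quad(1+z_2'e_1)\cdots(1+z_L'e_{L-1})\Omega^{-1}.
\]
Here $\Omega$ is the cyclic shift and the $e_l$ are the Temperley--Lieb generators. Since $e_l^2=we_l$, the product of the two rows is $1$. By rotation the same holds whenever some $z_l=0$. Hence the product minus $1$ is divisible by $z_1\cdots z_L$. Taking $z_l=-\sin u/\sin(\gamma+u)$ and $z_l'=\sin u/\sin(\gamma-u)$ gives \eqref{inv}, because
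\[
\Big(\frac{\sin(\gamma+u)\sin(\gamma-u)}{\cos(u+\gamma/2)\cos(u-\gamma/2)}\Big)^L=E(u).\qedhere
\]
\end{proof}

\section{FSZ solution and the linearized relation}

At the stochastic point the linearization of \eqref{inv} is the operator
\[
(SU)(u)=U(u+\tfrac\pi6)+U(u-\tfrac\pi6).
\]
We show that $\mathcal G$ inverts it.

Let $I_L$ be the set of the $L+1$ integers in $[0,L+N]$ that are not congruent to $2$ modulo $3$. By Vandermonde's determinant, a polynomial with exponents in $I_L$ and a zero of order $L$ at $y=1$ is unique up to a factor. It is the divided difference
\[
g_L(y)=\sum_{k\in I_L}y^k\prod_{l\in I_L\setminus\{k\}}(l-k)^{-1}.
\]
Evaluating the products gives $g=9^Ng_{2N}$. Consequently $\psi$ vanishes to order $2N$ on $\pi\mathbb Z$, and
\begin{equation}\label{three}
\psi(u+\pi)=i(-1)^N\psi(u),\qquad \psi(u+\tfrac{2\pi}3)+\psi(u-\tfrac{2\pi}3)=\psi(u).
\end{equation}

Write $\mathbf n=(a,b,c)$ and $\mathbf m(u)=\mathbf n(u+\frac{2\pi}3)+\mathbf n(u-\frac{2\pi}3)$. We use the bilinear form with $\mathbf n\cdot\mathbf n=b^2+c^2-a^2$.

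\begin{lemma}\label{L2}
(i) The functions $a$ and $e^{\mp iu}(c\pm ib)$ are polynomials in $\tan u$ of degree at most $2N$. The functions $a,c$ are even and $b$ is odd. Moreover $a(\pm i\infty)=1$ and $c(\pi/6)=\sqrt3$.

(ii) We have $\mathbf n\cdot\mathbf n=3$ and $\mathbf n(u)\cdot\mathbf n(u\pm\frac{2\pi}3)=-3$. The vector $\mathbf m$ vanishes to order at least $2N$ at $u=\pi/2$.
\end{lemma}

\begin{proof}
Put $\Psi(u)=(\psi(u),\psi(-u))$ and $\Psi_l=(-1)^l\Psi(u+\frac\pi2+\frac{2\pi l}3)$. By \eqref{three}, $\Psi_{l+3}=\Psi_l$ and $\Psi_0+\Psi_1+\Psi_2=0$. Thus $\Delta=\det(\Psi_l,\Psi_{l+1})$ does not depend on $l$ and has period $2\pi/3$. Explicitly,
\[
\Psi_1=-i(-1)^N(\psi_+,-\bar\psi_+),\qquad\Psi_2=-(\psi_-,\bar\psi_-),\qquad\Delta=i(-1)^NW .
\]
Since $W$ also has period $\pi$, it is a Laurent polynomial in $e^{6iu}$ with exponents between $-N$ and $N$. It vanishes to order $2N$ at $\pi/2$, because $\Psi_0$ does. Let $g_*\neq0$ be the product of the constant and leading coefficients of $g$. The coefficients of $e^{6iNu}$ in $\psi_+\bar\psi_-$ and $\bar\psi_+\psi_-$ are $g_*e^{i\pi/6}$ and $g_*e^{-i\pi/6}$. Therefore
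\begin{equation}\label{W}
W=\sqrt3\,g_*(2\cos3u)^{2N},\qquad a(-i\infty)=1 .
\end{equation}

Each numerator in \eqref{abc} contains the $2N$th power of $\sin(u+\frac\pi6)\sin(u-\frac\pi6)=-\cos3u/(4\cos u)$. So $a$ and $e^{\mp iu}(c\pm ib)$ are trigonometric polynomials with even frequencies in $[-2N,2N]$, divided by $\cos^{2N}u$. This proves the polynomiality. The parities follow because $u\to-u$ exchanges $\psi_\pm$ with $\bar\psi_\mp$. As $u\to\pi/6$ we have $\psi_-/\bar\psi_-\to1$, the zero of $\psi$ being of even order. Hence $c\to\sqrt3$.

For $X,Y\in\mathbb C^2$ let $X\circ Y$ be the vector with
\[
a=-i(X_1Y_2+X_2Y_1),\qquad c+ib=2X_1Y_1,\qquad c-ib=-2X_2Y_2 .
\]
Its square is $\det(X,Y)^2$. We have $\mathbf n=\sqrt3\,\Psi_1\circ\Psi_2/\Delta$, so $\mathbf n\cdot\mathbf n=3$. Also
\[
\mathbf m=\sqrt3\,\Psi_0\circ(\Psi_1+\Psi_2)/\Delta=-\sqrt3\,\Psi_0\circ\Psi_0/\Delta .
\]
By \eqref{W} this vanishes to order $2N$ at $\pi/2$. Its square is zero, so $\mathbf n(u+\frac{2\pi}3)\cdot\mathbf n(u-\frac{2\pi}3)=-3$. A shift of $u$ finishes the proof, as $\mathbf n$ has period $2\pi$.
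\end{proof}

\begin{lemma}\label{L3}
Every even polynomial $U$ in $\tan u$ of degree at most $2N$ satisfies
\begin{equation}\label{green}
U=U(i\infty)\,a+\mathcal G(SU).
\end{equation}
Moreover, $\mathcal GF=0$ whenever $F=O(u^{2N})$.
\end{lemma}

\begin{proof}
Fix a generic $x$. The kernel $K(x,u)$ has period $\pi$ in $u$ and a pole of order at most $2N$ at $\pi/2$. This gives the second claim.

Let $\Phi(u)=K(x,u+\frac\pi3)+K(x,u-\frac\pi3)$. By periodicity, $\Phi$ is given by the formula for $K$ with $\mathbf n(u)$ replaced by $\mathbf m(u)$. We list the residues of $U\Phi$ modulo $\pi$, using Lemma \ref{L2}.
\begin{itemize}
\item At $u=x$ the residue is $\frac13\,\mathbf n(x)\cdot\mathbf m(x)\,U(x)=-2U(x)$.
\item At $u=x\pm2\pi/3$ there is no pole, since $\mathbf n(x)\cdot\mathbf m(x\pm\frac{2\pi}3)=3-3=0$.
\item At $u=\pi/2$ the zero of $\mathbf m$ cancels the pole of $U$.
\item The residues at $u=\pm\pi/6$ add up to $2\mathcal G(SU)(x)$.
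\end{itemize}
As $\operatorname{Im}u\to\pm\infty$ we have $\Phi\to\pm2ia(x)$. Integrating around a period strip, we find that the residues sum to $-2a(x)U(i\infty)$. This is \eqref{green}.
\end{proof}

\section{Calculating the cumulants}

\begin{proof}[Proof of Theorem \ref{T1}]
We show that $\tau_m=[t]_m$. Suppose this holds below order $m$. The part of degree $m$ of \eqref{inv} is
\[
S[t]_m=\big[E-t_{m-1}(u+\tfrac\gamma2)t_{m-1}(u-\tfrac\gamma2)\big]_m+O(u^{2N}),\qquad[t]_m(i\infty)=[v]_m .
\]
By Lemma \ref{L3}, $[t]_m$ equals the right side of \eqref{rec}, for every $m\ge1$.

It remains to evaluate this at $m=1$. We have
\begin{equation}\label{E}
\ln E=-3Lh\,(w-1)-L(h+\tfrac32h^2)(w-1)^2+\cdots,\qquad h=\frac{\sin u}{\sin3u}.
\end{equation}
The function $d$ is even, has period $\pi$ and vanishes at $\pm i\infty$. It is regular at $\pm\pi/6$, since $c(\pi/6)=\sqrt3$. Its pole at $\pi/2$ has even order, at most $2N+1$. So Lemma \ref{L3} applies to $d$. Direct substitution gives
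\[
Sd=\frac{3L}2\,\frac{c(u-\frac\pi6)-c(u+\frac\pi6)}{\sin3u}-3Lh .
\]
The numerator is the third component of $\mathbf m(u+\pi/2)$. The fraction is thus $O(u^{2N-1})$, and it is $O(u^{2N})$ because it is even. Hence $d=\mathcal G(-3Lh)$ and $[t]_1=\tau_1$. Formula \eqref{main} now follows from \eqref{ft}.

Rationality holds because $\Lambda$ is a simple root, with integer value at the stochastic point, of a polynomial over $\mathbb Z[w,v]$. Apart from $[E]_m$, the bracket in \eqref{rec} consists of products of derivatives of $\tau_l$ and $\tau_{l'}$ with $l,l'<m$ and $l+l'\le m$. The bounds on the numbers of residues and terms follow by induction.

For the recurrence, call a sequence $F_N$ of power series holonomic if $\sum_NF_NX^N$ is D-finite. D-finite series include the rational ones. They are closed under sums, products, derivatives, rational substitutions and diagonals \cite{Li}. Holonomic sequences are therefore closed under sums, termwise products, derivatives, and extraction of the coefficient of $s^{2N-1}$ in a variable $s$. For polynomials of degree at most $2N$ in $s$, they are also closed under M\"obius substitutions with the denominator cleared. They include hypergeometric terms in $N$ and $N$th powers of rational functions regular at the origin.

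By \eqref{g}, the generating function of $g$ is a combination of two products of ${}_0F_1$ series, so $g$ is holonomic. Then \eqref{abc} and \eqref{W} show that $a$, $e^{\mp iu}(c\pm ib)$ and $d$ are holonomic in $s=\tan u$. The function $s^{2N}K(x,u+\pi/2)$ is a sum of three products. Each consists of one of these polynomials in $\tan x$, one transformed by $s\to-1/s$, and a fixed rational function regular at $\tan x=s=0$. Since $du=ds/(1+s^2)$, the operator $\mathcal G$ preserves holonomic sequences. Shifts by $\pm\pi/6$ are M\"obius substitutions, and $[E]_m$ is polynomial in $L$ and $h$. By induction all coefficients of $\tau_m$ are holonomic for each parity of $L$. So are the cumulants, and for a numerical sequence this is equivalent to the stated recurrence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Put $\Theta(u)=\tau_1(u+\pi/6)$. Then $[E]_1=\Theta(u)+\Theta(-u)+O(u^{2N})$. Since $[\gamma]_1=-(w-1)/\sqrt3$,
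\[
\big[t_1(u+\tfrac\gamma2)t_1(u-\tfrac\gamma2)\big]_2=\Theta(u)\Theta(-u)-\frac{w-1}{2\sqrt3}\big(\Theta'(u)+\Theta'(-u)\big).
\]
The kernel $K(0,u+\pi/2)$ is odd, so $\langle F\rangle$ depends only on the even part of $F$. With \eqref{E} we obtain
\[
\tau_2(0)=[v]_2a_0+\frac12\Big\langle\Theta^2+\frac{w-1}{\sqrt3}\Theta'-L(w-1)^2(h+\tfrac32h^2)\Big\rangle .
\]
Substitution into \eqref{main} gives the formulas. For odd $L$ we use $[v]_1=-(w-1)/2$ and $[v]_2=-(w-1)^2/8$.

For even $L$, shift all vertices by one column. This preserves the measure and replaces $N_B$ by $LH-N_B$. It changes $n_c+n_{nc}$ by $O(L)$, since only loops meeting the ends are affected. Hence $\operatorname{Cov}(n_c+n_{nc},N_B)=O(\sqrt H)$ at fixed $L$. The cluster variance follows from \eqref{euler}, $\operatorname{Var}N_B=LH/4$ and $N_S\sim LH/2$.
\end{proof}

\section{T-Q equation and asymptotics}

\subsection{The T-Q equation near the stochastic point}

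Put $q=e^{i\gamma}$, $x=e^{2iu}$ and $T(x)=(1+x)^Lt(u)$. This polynomial has degree $L$, and its constant and leading coefficients equal $v$. We need a polynomial $P$ of degree $N$ that solves Baxter's equation
\begin{equation}\label{TQ}
T(x)P(x)=T_+(x)+T_-(x),\qquad T_\pm(x)=e^{\mp i\varphi}(1-q^{\mp1}x)^LP(q^{\pm2}x).
\end{equation}
At the stochastic point $P(x)=g_L(-x)/(1+x)^L$ is a solution, by the restriction on the exponents of $g_L$.

\begin{lemma}\label{L4}
At the stochastic point all zeros of $P$ are positive. On the ray $\arg x=\pm\pi/6$ the ratio $T_\pm/T_\mp$ lies in
\[
\mathcal D=\{z:\ |z|\le1,\ |z|\le|1+z|\}.
\]
\end{lemma}

\begin{proof}
Euler's integral says that $z^{1/3}$ is the mean of $z/(1-s+sz)$ when $s$ has the Beta$(\frac23,\frac13)$ distribution. For even $L$, replace this distribution by its Gauss--Lobatto rule, with nodes $0$, $1$ and $N-1$ interior nodes. For odd $L$, use its Gauss--Radau rule, with the node $1$ and $N$ interior nodes. Both rules have positive weights $m_l$ and are exact up to degree $L-1$ \cite{Ga}. Thus
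\[
R(z)=\sum_l\frac{m_lz}{1-s_l+s_lz}=z^{1/3}+O((z-1)^L).
\]
Let $V$ be the product of the denominators at the interior nodes. The polynomial $V(y^3)(R(y^3)-y)$ has exponents in $I_L$, so it is proportional to $g_L$.

On the negative axis, $R$ tends to $+\infty$ just left of each pole and to $-\infty$ just right of it. Also $R(0)>0$. Hence $R(y^3)-y$ has a zero between each pole and the next pole or the origin. For even $L$ it tends to $-\infty$ as $y\to-\infty$, which gives one more zero. This accounts for all $N$ zeros of $P$.

Let $\arg x=\pi/6$. The moduli of $T_+$, $T_-$ and $T_++T_-$ are the values of $|g_L|$ at three points of modulus $|x|$. Their arguments are $-\pi/6$, $\pi/2$ and $-5\pi/6$, respectively. Their common cube $z$ is negative imaginary. Every term of $R(z)$ then lies in the closed fourth quadrant, and so does $R(z)$. The first point is therefore at least as close to $R(z)$ as the other two. This gives $|T_+|\le|T_-|$ and $|T_+|\le|T_++T_-|$. The other ray follows by conjugation.
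\end{proof}

\begin{lemma}
For fixed $L$, this $P$ extends analytically to a solution of \eqref{TQ} near the stochastic point.
\end{lemma}

\begin{proof}
We first prove a uniqueness statement. Let $U$ be any polynomial in $\tan u$ of degree at most $L$ with $U(\pm i\infty)=0$ and $SU=O(u^L)$. Then $U$ is a combination of derivatives of $\cos^{-2}u$, so
\[
U(u)=\int_{\mathbb R}r(s)\frac{s\,e^{su}}{\sinh(\pi s/2)}\,ds
\]
for a polynomial $r$ of degree at most $L-2$. The condition on $SU$ makes $r$ orthogonal to all such polynomials for the positive weight $s\cosh(\pi s/6)/\sinh(\pi s/2)$. Hence $U=0$.

Now treat $T$ in \eqref{TQ} as unknown too, with extreme coefficients $v$, and fix $P(0)$. The coefficients of $x^0$ and $x^{L+N}$ in \eqref{TQ} agree identically. This leaves $L+N-1$ equations for as many unknowns. Evaluate \eqref{TQ} at $qx$ and at $x/q$, multiply, and cancel $P(qx)P(x/q)$, which is nonzero at $x=1$. The result is
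\[
T(qx)T(x/q)=(1-q^2x)^L(1-q^{-2}x)^L+O((x-1)^L),
\]
which is \eqref{inv}.

For a vector $(\delta T,\delta P)$ in the kernel of the Jacobian, the same calculation to first order gives $S\delta t=O(u^L)$. So $\delta T=0$. Then $(1-y)^L\delta P(-y)$ has exponents in $I_L$ and vanishes at $y=0$, so $\delta P=0$. The implicit function theorem gives an analytic solution $(\tilde T,P)$.

Both $t$ and the corresponding $\tilde t$ satisfy \eqref{inv}. Their difference $U$ vanishes at $\pm i\infty$ and obeys
\[
U(u+\tfrac\gamma2)\,t(u-\tfrac\gamma2)+\tilde t(u+\tfrac\gamma2)\,U(u-\tfrac\gamma2)=O(u^L).
\]
This linear system is a small perturbation of the injective one above. So $\tilde T=T$.
\end{proof}

\subsection{The integral equation}

Fix $L$ and take real parameters close to the stochastic point. Write
\[
P(x)=P(0)\prod_l(1-xe^{-\theta_l}),\qquad T(x)=v\prod_l(1+xe^{-\vartheta_l}),
\]
with all $\theta_l,\vartheta_l$ close to the real axis. For $x=e^{\theta\pm i\gamma/2}$ with $\theta$ real, define
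\[
\epsilon_\pm=\ln(T_\pm/T_\mp),\qquad B_\pm=\ln(1+e^{\epsilon_\pm}),\qquad\epsilon_\pm(-\infty)=\mp2i\varphi .
\]
By Lemma \ref{L4} and continuity, the principal branch can be used for $B_\pm$. The leading coefficients in \eqref{TQ} show that $e^{\epsilon_\pm(+\infty)}$ equals $e^{\mp2i\varphi}$ for even $L$ and $e^{\pm2i\varphi}$ for odd $L$.

Let $\hat F(s)=\int e^{-s\theta}(F(\theta)-F(-\infty))\,d\theta$ for small $\operatorname{Re}s>0$. If $|\operatorname{Im}\zeta|<\pi$, the transform of $\ln(1+e^{\theta+\zeta})$ is $\mu e^{s\zeta}$, where $\mu=\pi/(s\sin\pi s)$. Put $\Sigma_P=\sum e^{-s\theta_l}$ and $\Sigma_T=\sum e^{-s\vartheta_l}$. Factorizing $T_\pm/T_\mp$ and $TP/T_\mp$ gives
\begin{align*}
\pm e^{\mp is\gamma/2}\hat\epsilon_\pm&=2i\mu\big(L\sin s(\pi-\gamma)-\Sigma_P\sin s(\pi-2\gamma)\big),\\
e^{\mp is\gamma/2}\hat B_\pm&=\mu\big(\Sigma_T-Le^{\mp is(\pi-\gamma)}+\Sigma_P(e^{\mp i\pi s}-e^{\pm is(\pi-2\gamma)})\big).
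\end{align*}
In particular,
\[
Y:=e^{-is\gamma/2}\hat B_+-e^{is\gamma/2}\hat B_-=2i\mu\,(L-2\Sigma_P\cos\gamma s)\sin s(\pi-\gamma).
\]
Eliminating $\Sigma_P$, we find
\begin{align}
\pm e^{\mp is\gamma/2}\hat\epsilon_\pm&=\frac{i\pi L}{s\cos\gamma s}+\frac{\sin s(\pi-2\gamma)}{2\sin s(\pi-\gamma)\cos\gamma s}\,Y,\label{F1}\\
\mu\big(\Sigma_T-L\cos s(\pi-\gamma)\big)&=L\mu\sin s(\pi-\gamma)\tan\gamma s+\frac{e^{is\gamma/2}\hat B_++e^{-is\gamma/2}\hat B_-}{2\cos\gamma s}.\label{F2}
\end{align}

We invert these transforms in the variable $\xi=\pi\theta/(2\gamma)$. For $p=\pi/\gamma-1$ and signs $\sigma,\sigma'=\pm1$ set
\begin{gather*}
G(\xi)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{i\lambda\xi}\sinh((p-1)\pi\lambda/2)}{2\sinh(p\pi\lambda/2)\cosh(\pi\lambda/2)}\,d\lambda,\qquad G_0=\int_{\mathbb R}G=\frac{\pi-2\gamma}{2(\pi-\gamma)},\\
M_{\sigma\sigma'}(\xi)=\sigma\sigma'G\big(\xi+\tfrac{i\pi}4(\sigma-\sigma')\big),\qquad
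Z_\sigma(\xi)=\ln\frac{1-e^{\xi-i\sigma\pi/4}}{1+e^{\xi-i\sigma\pi/4}},\quad Z_\sigma(-\infty)=0 .
\end{gather*}
Equation \eqref{F1}, with the constant fixed at $-\infty$, becomes
\begin{equation}\label{NLIE}
\epsilon_\sigma=LZ_\sigma-\frac{i\sigma\pi\varphi}{\pi-\gamma}+\sum_{\sigma'}M_{\sigma\sigma'}*\ln(1+e^{\epsilon_{\sigma'}}).
\end{equation}
The left side of \eqref{F2} is the transform of $\ln T(e^\theta)-L\ln|1-qe^\theta|$, which equals $Lf_L$ at $\theta=0$. The first term on the right is regular at $s=0$ and can be inverted along the imaginary axis. Since $B_++B_-=2\ln v$ at $-\infty$, we get
\begin{equation}\label{fJ}
f_L=f_\infty+\frac{J_++J_-}{2\pi L},\qquad J_\pm=\sum_\sigma\int_{\pm\xi>0}\frac{B_\sigma(\xi)\,d\xi}{\cosh(\xi-i\sigma\pi/4)} .
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

All constants below are independent of $L$.

\emph{Kernel bounds.} Let $0<\delta\le1/4$, and let $\gamma$ be complex with $|\gamma-\pi/3|$ at most a small constant times $\delta$. The poles of the integrand of $G$ nearest the real axis are $\pm i$ and $\pm2i/p$, and $|2/p-1|\le\delta/2$. Move the contour to $\operatorname{Im}\lambda=\pm(1-\delta)$. There the factor multiplying $e^{i\lambda\xi}$ is $O((\delta^2+(\operatorname{Re}\lambda)^2)^{-1})$ for $|\operatorname{Re}\lambda|\le1$, and $O(e^{-\pi|\operatorname{Re}\lambda|})$ elsewhere. Hence
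\begin{equation}\label{Mb}
|M_{\sigma\sigma'}(\xi)|+|M'_{\sigma\sigma'}(\xi)|=O\big(\delta^{-1}e^{-(1-\delta)|\xi|}\big).
\end{equation}
In particular $M$ is analytic in $\gamma$ as an integrable kernel. At $\gamma=\pi/3$ we have $G(\xi)=\xi/(2\pi^2\sinh\xi)$. The Cauchy--Schwarz inequality then gives
\[
\sum_{\sigma'}\|M_{\sigma\sigma'}\|_1=\frac14+\frac1{2\pi^2}\int_{\mathbb R}\frac{\sqrt{\xi^2+\pi^2/4}}{\cosh\xi}\,d\xi\le\frac{1+\sqrt2}4<0.61 .
\]

\emph{Contraction.} We work with pairs of continuous functions on $[-\infty,\infty]$ in the maximum norm. Let $\epsilon^0$ be the solution at the stochastic point. By Lemma \ref{L4}, $e^{\epsilon^0_\sigma}$ takes values in the compact set $\mathcal D$, on which $\operatorname{Re}z\ge-1/2$. Choose $r>0$ such that
\[
\operatorname{Re}(1+ze^\zeta)\ge\frac14,\qquad\Big|\frac{ze^\zeta}{1+ze^\zeta}\Big|\le\frac54\qquad(z\in\mathcal D,\ |\zeta|\le r).
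\]
In a fixed small complex neighbourhood of the stochastic point, the convolution in \eqref{NLIE} has norm at most $0.64$. The right side of \eqref{NLIE} is then $\frac45$-Lipschitz on the ball $\|\epsilon-\epsilon^0\|\le r$. The large term $LZ_\sigma$ does not depend on $\gamma$ or $\varphi$. So, after shrinking the neighbourhood independently of $L$, the centre of the ball moves by at most $r/5$.

Thus \eqref{NLIE} has a unique solution in the ball, and it is analytic in the parameters. For each $L$ it agrees with the solution constructed above on a real neighbourhood of the stochastic point. Hence \eqref{fJ} continues $f_L$ as claimed. The values of $e^{\epsilon_\sigma(\pm\infty)}$ persist by the identity theorem. Since $\operatorname{Re}Z_\sigma\le-e^{-|\xi|}/\sqrt2$ and $B$ is bounded, \eqref{NLIE} also gives
\begin{equation}\label{Bb}
|e^{\epsilon_\sigma(\xi)}|+|B_\sigma(\xi)|=O\big(\exp(-Le^{-|\xi|}/\sqrt2)\big).
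\end{equation}

\emph{Evaluation of $J_\pm$.} For $\xi>0$, the derivative $Z_\sigma'=1/\sinh(\xi-i\sigma\pi/4)$ differs from $1/\cosh(\xi-i\sigma\pi/4)$ by $O(e^{-3\xi})$. Differentiating \eqref{NLIE} and using \eqref{Bb}, we obtain
\[
LJ_+=\lim_{R\to\infty}\sum_\sigma\int_0^RB_\sigma\Big(\epsilon_\sigma'-\sum_{\sigma'}M'_{\sigma\sigma'}*B_{\sigma'}\Big)d\xi+O(L^{-2}).
\]
The product $B_\sigma\epsilon_\sigma'$ is the derivative of $-\mathrm{Li}_2(-e^{\epsilon_\sigma})$. Up to an exponentially small error, these terms contribute
\[
-\mathrm{Li}_2(-e^{2i\varphi})-\mathrm{Li}_2(-e^{-2i\varphi})=\pi^2/6-2\varphi^2 .
\]

The subtracted part is the integral of $\sum B_\sigma(\xi)M'_{\sigma\sigma'}(\xi-\eta)B_{\sigma'}(\eta)$ over $0<\xi<R$ and $\eta\in\mathbb R$. The region $0<\eta<R$ contributes zero, because $M_{\sigma\sigma'}(\xi)=M_{\sigma'\sigma}(-\xi)$. By dominated convergence, the region $\eta>R$ contributes in the limit
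\[
\sum_{\sigma,\sigma'}B_\sigma(\infty)B_{\sigma'}(\infty)\int_{-\infty}^0M_{\sigma\sigma'}=\frac{G_0}2\big(B_+(\infty)-B_-(\infty)\big)^2=-2G_0\varphi^2 .
\]
The region $\eta<0$ contributes
\[
X=\sum_{\sigma,\sigma'}\int_0^\infty\!\!\int_{-\infty}^0B_\sigma(\xi)M'_{\sigma\sigma'}(\xi-\eta)B_{\sigma'}(\eta)\,d\eta\,d\xi=O(\delta^{-1}L^{-2+2\delta}),
\]
where the bound follows from \eqref{Mb} and \eqref{Bb}. The negative half-line is treated in the same way, with $-Z'_\sigma$ in place of $Z'_\sigma$. Altogether,
\begin{equation}\label{fin}
LJ_\pm=\pi C-X+O(L^{-2}),\qquad f_L=f_\infty+\frac C{L^2}-\frac X{\pi L^2}+O(L^{-4}).
\end{equation}

Take $\delta=1/\ln L$. Then $f_L-f_\infty-CL^{-2}=O(L^{-4}\ln L)$ on a disc of radius comparable to $1/\ln L$ in $w$. For even $L$ this is uniform on a fixed disc in $v$. Cauchy's estimate gives \eqref{asy}. The displayed constants follow by differentiation. For the bulk term we use, at $\gamma=\pi/3$, the value $w\partial_wf_\infty=(3\sqrt3-5)/2$ and
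\[
\partial_\gamma^2f_\infty=\frac9{\pi^2}\int_0^\infty\frac{z(\cosh2z-9+6\cosh^{-2}z)}{\sinh3z}\,dz=\frac{27}\pi-\frac{35}4 .
\]

\emph{The logarithm.} Let $L$ be even and $\gamma=\pi/3$. For $\xi>0>\eta$, the explicit form of $G$ gives
\[
M'_{\sigma\sigma'}(\xi-\eta)=-\frac{\xi-\eta}{4\pi^2\cosh(\xi-i\sigma\pi/4)\cosh(\eta-i\sigma'\pi/4)}+O(e^{\eta-\xi}).
\]
By \eqref{Bb}, $\int(1+\big||\xi|-\ln L\big|)e^{-|\xi|}|B_\sigma|\,d\xi=O(1/L)$. We may therefore replace the numerator $\xi-\eta$ by $2\ln L$ in $X$, at a cost $O(L^{-2})$. With \eqref{fin} this yields
\[
X=-\frac{\ln L}{2\pi^2}J_+J_-+O(L^{-2})=-\frac{C^2\ln L}{2L^2}+O(L^{-2}),
\]
uniformly on a fixed disc in $v$. Since $(v\partial_v)^2C^2=2/3$ at $v=1$, we obtain \eqref{log}.\qed

\subsection{Proof of Corollary \ref{C2}}

By Stirling's formula, $\rho_N$ has an asymptotic series $\rho(N)\in\sqrt3\,\mathbb Q[[1/N]]$. It satisfies
\[
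\frac{\rho(N+2)}{\rho(N)}=r(N):=\frac{(3N+1)(3N+5)}{(3N+2)(3N+4)} .
\]
Suppose this series were algebraic of degree $m$ over $\mathbb C(N)$. The constant term $R$ of its monic minimal polynomial would then obey $R(N+2)/R(N)=r(N)^m$. The left side has equally many zeros and poles in $-\frac13+2\mathbb Z$, and the right side does not. So the series is transcendental. Consequently, every nonzero polynomial in $N,\rho_N$ with algebraic coefficients is asymptotic to a nonzero algebraic multiple of a power of $N$.

Now let a convergent sequence $z_N$ satisfy a nontrivial polynomial relation with $N,\rho_N$, with algebraic coefficients, for infinitely many $N$. Dividing by the dominant power of $N$ shows that $\lim z_N$ is algebraic.

If the corollary failed, the relation could be chosen with rational coefficients, since $N$, $\rho_N$ and $\kappa_{jk}(2N)$ are rational. Apply the preceding observation first to $\kappa_{jk}(2N)$, and then to $4N^2(\kappa_{jk}(2N)-\kappa_{jk}(\infty))$. By Theorem \ref{T2}, the number
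\[
\partial_\alpha^j\partial_\beta^k\,\frac{(\pi/3-\chi(\beta))^2}{2\pi/3+\chi(\alpha)}\Big|_{\alpha=\beta=0},\qquad\chi(\alpha)=\arcsin(e^\alpha/2)-\frac\pi6,
\]
would be algebraic. But $\chi(0)=0$, and all other Taylor coefficients of $\chi$ are positive algebraic numbers. So this number is a Laurent polynomial in $\pi$ with algebraic coefficients, whose lowest exponent is exactly $\max(2-k,0)-j-1$. For $j+k\ge2$ that exponent is negative, which contradicts the transcendence of $\pi$.\qed

\section{Discussion and outlook}

The FSZ polynomial determines the whole Taylor series of the dominant eigenvalue at the stochastic point, through the single kernel \eqref{K}. Its interpretation as a quadrature rule also gives the uniform estimate needed for the large $L$ limit.

Several questions remain. We have proved that recurrences in $N$ exist, but have not found the minimal ones. The error in \eqref{asy} is sharp for $\kappa_{02}$, and we do not claim that the power of the logarithm is optimal in general. For the number of clusters alone, cumulants beyond the second involve mixed cumulants with the number of open bonds. These require leaving the self-dual line and are not covered here. Finally, the asymptotics is proved for one lattice and one orientation. The universality of the constants $\tilde b_n$ with $n\ge2$ is a separate problem.

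\begin{thebibliography}{99}
\bibitem{P1} A.M. Povolotsky, J. Phys. A 54 (2021) 22LT01; arXiv:2101.12096.
\bibitem{P2} A.M. Povolotsky, Exact densities of loops in O(1) dense loop model and of clusters in critical percolation on a cylinder II: rotated lattice, arXiv:2202.08720.
\bibitem{PT} A.M. Povolotsky and A.A. Trofimova, Exact loop densities in O(1) dense loop model on the cylinder of odd circumference and clusters in half-turn self-dual critical percolation, arXiv:2406.15133.
\bibitem{TL} H.N.V. Temperley and E.H. Lieb, Proc. R. Soc. Lond. A 322 (1971) 251.
\bibitem{KZ} P. Kleban and R.M. Ziff, Phys. Rev. B 57 (1998) R8075; arXiv:cond-mat/9709285.
\bibitem{ABPRR} F.C. Alcaraz, J.G. Brankov, V.B. Priezzhev, V. Rittenberg and A.M. Rogozhnikov, Non-contractible loops in the dense O(n) loop model on the cylinder, arXiv:1409.7848.
\bibitem{FSZ} V. Fridkin, Yu. Stroganov and D. Zagier, J. Phys. A 33 (2000) L121; J. Stat. Phys. 102 (2001) 781.
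\bibitem{PM} S. Prolhac and K. Mallick, J. Phys. A 41 (2008) 175002; arXiv:0801.4659.
\bibitem{KBP} A. Kl\"umper, M.T. Batchelor and P.A. Pearce, J. Phys. A 24 (1991) 3111.
\bibitem{DdV} C. Destri and H.J. de Vega, Phys. Rev. Lett. 69 (1992) 2313.
\bibitem{MJZ} S. Mertens, I. Jensen and R.M. Ziff, Phys. Rev. E 96 (2017) 052119.
\bibitem{ABB} F.C. Alcaraz, M.N. Barber and M.T. Batchelor, Ann. Phys. 182 (1988) 280.
\bibitem{HQB} C.J. Hamer, G.R.W. Quispel and M.T. Batchelor, J. Phys. A 20 (1987) 5677.
\bibitem{B} R.J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, 1982.
\bibitem{MPR} A. Morin-Duchesne, P.A. Pearce and J. Rasmussen, J. Stat. Mech. (2014) P05012.
\bibitem{S} Yu.G. Stroganov, Phys. Lett. A 74 (1979) 116.
\bibitem{Ka} L.H. Kauffman, Topology 26 (1987) 395.
\bibitem{Li} L. Lipshitz, J. Algebra 113 (1988) 373; J. Algebra 122 (1989) 353.
\bibitem{Ga} W. Gautschi, \emph{Orthogonal Polynomials: Computation and Approximation}, Oxford University Press, 2004.
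\end{thebibliography}
\end{document}
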